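\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Hypothesis}[Lemma]{Hypothesis}
\newtheorem*{Remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\M}{\mathcal M}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\av}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\nn}[1]{[\![#1]\!]}

\title[Existence and selection of target patterns]{Existence and Selection of Target Patterns in Planar Oscillatory Media with Local or Nonlocal Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a weak, localized inhomogeneity of arbitrary shape in a planar oscillatory medium. We work with the original equations, which include reaction-diffusion systems and neural fields, and not with a phase model. For every small strength $\eps$ there is a time-periodic defect. Depending on the sign of one number, it is a target pattern with exponentially small wavenumber or a contact defect. We then prove that this defect is the one that appears. Every solution starting from a small localized perturbation of the uniform oscillation converges to it. For a target pattern the convergence is exponential behind a circular front, which moves at the Rankine--Hugoniot speed.

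The proof meets two difficulties. There is no comparison principle, and the relaxation time is larger than every power of $1/\eps$. We follow the solution with two phases, one for the defect and one for the bulk. Their gradients are bounded for all time by a compactness argument, whose limit problem is the heat equation with a point interaction.
\end{abstract}

\maketitle

\section{Introduction}

An oscillatory medium is an extended system whose local kinetics has a stable limit cycle. Such a medium can oscillate in unison, but one impurity may change this completely. In the Belousov--Zhabotinsky reaction an impurity emits concentric waves, which take over an ever larger part of the dish \cite{ZZ}. Localized inputs produce similar waves in neural field models \cite{FB}.

The classical explanation replaces the system by a viscous eikonal equation for the phase \cite{Ku,Ha,SM,DSSS}. The Hopf--Cole transform turns this equation into a Schr\"odinger problem, and the target pattern corresponds to the weakly bound state of Simon \cite{BS}. Existence results for phase equations were given by Jaramillo and Scheel \cite{JS} on the line, by Jaramillo and Venkataramani \cite{JV} in the plane with nonlocal coupling, and by Jaramillo \cite{J2} for slowly decaying defects. For reaction-diffusion systems themselves, Koll\'ar and Scheel \cite{KS} constructed target patterns and contact defects by spatial dynamics, which requires a radial inhomogeneity. In three dimensions weak defects emit no waves \cite{J1}.

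Two questions are left open by this work. The first is raised in \cite[Section 5]{JV}: do target patterns exist in the original equations, with nonlocal coupling and nonradial defects? The second is the question posed by the experiment: does the pattern actually grow out of the uniform oscillation? The dynamical results known to us treat other situations, namely uniform oscillations without defects \cite{GS}, and wave trains \cite{dR,AdR}, sources \cite{BNSZ} and invasion fronts \cite{ACR} on the line.

We answer both questions for
\begin{equation}\label{e:main}
u_t=D\Delta u+\int_{\R^2}K(y)\big[S(u(x-y))-S(u(x))\big]dy+f(u)+\eps g(x,u),
\end{equation}
where $x\in\R^2$ and $u\in\R^N$. The case $K=0$ gives reaction-diffusion systems. The case $D=0$ includes neural fields with adaptation and a localized input, once $(\int K)S(u)$ is absorbed in $f$.

\begin{Hypothesis}\label{h:1}
We have $D=\mathrm{diag}(D_1,0)$ with $D_1+D_1^T>0$, where either block may be absent. The matrix kernel $K$ is radial and has an exponential moment. The functions $f,S,g$ are smooth. For some $\alpha\in(0,\frac12)$, each derivative of $g$ (including $g$) is $O(|x|^{-2-\alpha})$, locally uniformly in $u$.
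\end{Hypothesis}

\begin{Hypothesis}\label{h:2}
The equation $\dot u=f(u)$ has a nonconstant periodic solution $u_*(\omega_0t)$. The Floquet multipliers of
\[
\dot w=\big[f'(u_*)-|\xi|^2D+(\hat K(\xi)-\hat K(0))S'(u_*)\big]w
\]
lie in the open unit disc, except for a simple multiplier $1$ at $\xi=0$. For every $\xi_0>0$ they stay away from the unit circle uniformly in $|\xi|\ge\xi_0$.
\end{Hypothesis}

Let $Z$ be the periodic solution of the adjoint equation at $\xi=0$, with $\jp{Z,u_*'}=1$. Write $\av{\cdot,\cdot}$ for the scalar product averaged over one period. With $\bar J=\frac14\int|y|^2K$, put
\[
d=\av{Z,Du_*'+\bar J(S\circ u_*)'},\qquad b=\av{Z,Du_*''+\bar J(S\circ u_*)''},
\]
and $M=\int\av{Z,g(x,u_*)}\,dx$.

\begin{Hypothesis}\label{h:3}
The phase diffusivity $d$ is positive and the nonlinear dispersion $b$ is nonzero.
\end{Hypothesis}

For example, suppose that $S(u)=u$ and that $D$ and $K$ are nonnegative scalars, not both zero. Then Hypothesis \ref{h:2} and $d>0$ hold for every linearly stable limit cycle.

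Multiplying time by $d$ and the argument of $u_*$ by $b/d$, {\em we assume from now on that $d=b=1$}. This replaces $M$ by $bM/d^2$ and may make $\omega_0$ negative. We use the following {\bf notation}:
\begin{itemize}
\item $\|w\|_{j,x}$ is the norm of $w$ in $H^j(B_1(x))$, and $|w|_x=\|w\|_{2,x}$.
\item $\jp x=(1+|x|^2)^{1/2}$, $K_0$ and $K_1$ are modified Bessel functions, and $\gamma_e$ is Euler's constant.
\item For a small real number $F$, we put $q=2e^{-\gamma_e-1/F}$ if $F>0$, and $q=0$ if $F\le0$.
\end{itemize}

\begin{Theorem}[Existence]\label{t:1}
Assume Hypotheses \ref{h:1}--\ref{h:3}. For every small $\eps$ there are a number
\[
F=\frac{M}{2\pi}\eps+M_2\eps^2+o(\eps^2),
\]
with $M_2$ independent of $\eps$, and a time-periodic solution $U=u_*(\omega t+\phi(x))+O(\eps)$ of \eqref{e:main} with the following behavior as $|x|\to\infty$, uniformly in $t$.
\begin{enumerate}
\item If $F>0$, then $\Omega:=\omega-\omega_0=q^2+O(q^4)$. The equation with $\eps=0$ has a wave train $u_{\rm wt}(\omega t-kx_1)$ with $k=\lambda q$, $\lambda=1+O(q^2)$, and for some continuous function $h_\infty$ on the circle,
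\[
U(x,t)-u_{\rm wt}\Big(\omega t-k|x|-\tfrac\lambda2\log|x|+h_\infty(x/|x|)\Big)\to0 .
\]
\item If $F\le0$, then $\omega=\omega_0$ and $U(x,t)-u_*\big(\omega_0t+\log(1-F\log|x|)\big)\to0$.
\end{enumerate}
\end{Theorem}

Thus $\eps M>0$ gives a target pattern, with $k=(C+o(1))e^{-2\pi/(\eps M)}$ for a constant $C>0$, while $\eps M<0$ gives a contact defect. If $M=0$ and $M_2>0$, both signs of $\eps$ give a target pattern, with $\log k\sim-1/(M_2\eps^2)$.

Our main result is that $U$ is selected by the dynamics. It involves the Volterra function $\nu(T)=\int_0^\infty T^s\,ds/\Gamma(s+1)$ and the profile
\begin{equation}\label{e:W}
W(X,T)=1+\int_0^T\nu(T-s)\,e^{-|X|^2/4s}\,\frac{ds}s .
\end{equation}

\begin{Theorem}[Selection]\label{t:2}
Assume in addition that $g$ and its derivatives decay exponentially in $x$, and let $a_0>0$. There are $\delta_0,C>0$ with the following property. Suppose that $|\eps|,\delta\le\delta_0$ and that $|u(0)-u_*(\vartheta)|_x\le\delta e^{-a_0|x|}$ for some constant $\vartheta$. Then the solution $u$ of \eqref{e:main} is global, and the following hold for all $x$.
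\begin{enumerate}
\item Let $F>0$, and define $R(t)$ by $K_0(qR)=e^{-\Omega t/\lambda}$, so that $R=\frac\Omega kt-\frac\lambda{2k}\log t+O(1)$ as $t\to\infty$. There is $t_\infty$ such that, for $t\ge q^{-2}$,
\begin{align*}
|u(t)-U(t+t_\infty)|_x&\le Ce^{-q(R(t)-|x|)/2},\\
|u(t)-u_*(\vartheta+\omega_0t)|_x&\le Ce^{-q(|x|-R(t))/2}.
\end{align*}
\item Let $F\le0$. There is a function $c(t)$ such that, for $t\ge1$,
\begin{align*}
|u(t)-U(t+c(t))|_x&\le C(\jp x/\sqrt t)^{1/2},\\
|u(t)-u_*(\vartheta+\omega_0t)|_x&\le Ce^{-|x|/(C\sqrt t)}.
\end{align*}
\item If $F>0$ and $\eps,\delta\to0$, then $u(x,t)-u_*(\vartheta+\omega_0t+\log W(qx,q^2t))\to0$, uniformly for $(qx,q^2t)$ in compact subsets of $(\R^2\setminus\{0\})\times(0,\infty)$.
\end{enumerate}
\end{Theorem}

\begin{Remark}
The radius $\delta_0$ does not shrink with $\eps$, and the uniform oscillation is itself an admissible initial state. Under the assumptions of Theorem \ref{t:2}, the solution $U$ is therefore independent of the choices in its construction, up to a shift in time.
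\end{Remark}

Several ingredients come from earlier work. From \cite{JV} we take the ansatz $\log K_0$ and the idea of preconditioning the coupling so that a Laplacian appears. Exponential weights at a front go back to Sattinger \cite{Sa}. Estimates by rescaling and Liouville theorems are in the spirit of \cite{LS}. The Hopf--Cole transform is used for global stability in \cite{dR,AdR}. The role of $\nu$ for planar point interactions is known \cite{ABD,CM}.

Section \ref{s:2} explains the results by matched asymptotics. Section \ref{s:3} collects the linear estimates. Theorems \ref{t:1} and \ref{t:2} are proved in Sections \ref{s:4} and \ref{s:5}, and Section \ref{s:6} lists open problems. Two computations are deferred to Appendix \ref{s:A}.

\section{Matched asymptotics for the emerging pattern}\label{s:2}

This section is formal, apart from Lemma \ref{l:W}. Away from the defect, a slowly varying phase shift $\Phi$ should solve $\Phi_t=\Delta\Phi+|\nabla\Phi|^2$, so $e^\Phi$ should solve the heat equation. Near the defect $e^\Phi$ should be proportional to $1-F\log|x|$, with $F\approx\eps M/2\pi$.

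For $F>0$ this inner solution matches $FK_0(q|x|)$, which explains the definition of $q$. In the variables $X=qx$, $T=q^2t$, the defect thus becomes the boundary condition $e^\Phi=c(T)K_0(|X|)+o(1)$ at $X=0$. The solution with initial value $1$ is \eqref{e:W}. For large $T$ it resembles $1+2e^TK_0(|X|)$. This describes a target pattern and the uniform oscillation, joined by a viscous shock where the two terms balance.

\begin{Lemma}\label{l:W}
The function $W$ solves the heat equation for $r=|X|>0$, and $e^{-T}W\to2K_0(r)$ locally uniformly as $T\to\infty$. Let $L=\min(\sqrt T,1)$. Let $R=\sqrt T$ for $T\le1$, and $K_0(R)=e^{1-T}K_0(1)$ for $T\ge1$. Then
\begin{align*}
|\nabla\log(W/K_0)|&\le C\,(L\min(r,L))^{-1/2}e^{-(R-r)/2L}&&(r\le R),\\
|\nabla\log W|&\le C\,L^{-1}e^{-(r-R)/2L}&&(r\ge R).
\end{align*}
\end{Lemma}

The proof is in Appendix \ref{s:A}. These two bounds suggest the weights of Section \ref{s:5}.

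\section{Weighted spaces and linear operators}\label{s:3}

We cut off $f,S,g$ outside a neighborhood of the periodic orbit. All solutions in the theorems will stay in this neighborhood. The coupling in \eqref{e:main} equals $\Delta(Du+J*S(u))$, where
\[
J(x)=\frac1{2\pi}\int_{|y|>|x|}K(y)\log\frac{|y|}{|x|}\,dy .
\]
Both $J$ and the measure $\Delta J$ have exponential moments, and $\int J=\bar J$.

For $H\ge0$ we put $\M_aH(x)=\sup_ye^{-a|x-y|}H(y)$. We write $\M_a|w|$ when $H(y)=|w|_y$. A map is called {\em locally smooth} if, for each order $j$ that we use and some $a>0$,
\[
|D^j\mathcal S[w_1,\dots,w_j]|_x\lesssim\prod_i\M_a|w_i|(x).
\]
Taylor's formula then applies along any segment in the domain of the map, even if the direction of the segment grows polynomially in $x$. We decrease $a$ finitely often without comment.

Mild solutions of \eqref{e:main} with $\sup_x|u(0)|_x<\infty$ are global. The time-$t$ map $\mathcal S_t$ is locally smooth on bounded sets, with constants depending on $t$, and a variation of $\eps$ counts as a direction with the decay of $g$. Indeed, $e^{tD\Delta}$ and $K*$ respect small exponential weights, and $H^2(B_1)$ is an algebra contained in $C^0\cap W^{1,4}$. Duhamel's formula and Gronwall's lemma therefore bound in turn $u$, $\nabla u$ in $L^4_{\rm loc}$, $\nabla^2u$ in $L^2_{\rm loc}$, and the solutions of the variational equations.

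\subsection{The linearization at the uniform oscillation}

\begin{Lemma}\label{l:heat}
Let $\tau$ be a large multiple of the temporal period, and let $\mathcal E=D\mathcal S_\tau(u_*(\theta))$ at $\eps=0$. Uniformly in $\tau$ and in the constant $\theta$,
\[
\big|\mathcal Ew-u_*'(\theta)\,e^{\tau\Delta}\jp{Z(\theta),w}\big|_x\lesssim\tau^{-1/2}\M_{3/\sqrt\tau}|w|(x).
\]
\end{Lemma}

\begin{proof}
Consider the symbol at $\zeta=\xi+i\xi'$ with $|\xi'|\le5/\sqrt\tau$. For small $|\xi|$, perturbation theory and radial symmetry give a simple Floquet exponent $-\zeta\cdot\zeta+O(|\zeta|^4)$, with projection $u_*'\jp{Z,\cdot}+O(|\zeta|^2)$. The other exponents are uniformly stable.

For the remaining $\xi$, passing from $\xi$ to $\zeta$ changes the monodromy matrix by $O(|\xi'|)$, uniformly in $\xi$. This holds because the dissipation from $|\xi|^2D$ controls $2i\xi\cdot\xi'D$ in the energy estimate. These matrices are bounded and have spectral radius uniformly below one, so their powers decay exponentially.

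The symbol of the difference is therefore $O(1/\tau)$. By Plancherel's theorem, so is its norm on $H^2$ with each weight $e^{\xi'\cdot x}$. Now split $w$ into pieces supported in discs of radius $\sqrt\tau$. The $H^2$ norm of a piece is at most $C\sqrt\tau$ times its largest local norm. Summing over the pieces gives the claim.
\end{proof}

Next we consider functions $v(x,\sigma)$ that are periodic in $\sigma$, with the period of $u_*$. For these, $|v|_x$ denotes the norm in $H^2(B_1(x);H^{10}_{\rm per})$. Let $\mathcal X$ be the space where $\sup_x|v|_x<\infty$, and let $\mathcal Y=\{v: v,v_\sigma,D\Delta v\in\mathcal X\}$. Given $\phi(x)$, put $\theta=\sigma+\phi(x)$ and
\begin{align*}
\mathcal D_\phi m&=Du_*'(\theta)m+J*\big((S\circ u_*)'(\theta)m\big),\\
\mathcal L_\phi v&=\omega_0v_\sigma-\Delta\big(Dv+J*(S'(u_*(\theta))v)\big)-f'(u_*(\theta))v+\mathcal D_\phi\av{Z(\theta),v}.
\end{align*}
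The last term will remove the neutral mode.

\begin{Lemma}\label{l:inv}
If $\sup_x|\nabla\phi|_x$ is small, then $\mathcal L_\phi:\mathcal Y\to\mathcal X$ is invertible. The local $\mathcal Y$ norm of $\mathcal L_\phi^{-1}H$ at $x$ is at most $C\M_a|H|(x)$. The symbol of $\mathcal L_0$ satisfies $\av{Z,\hat{\mathcal L}_0(0)^{-1}H}=\av{Z,H}$.
\end{Lemma}

\begin{proof}
Let $\mathcal A(\xi)$ be the symbol of $\mathcal L_0$ without its last term, and let $\Pi=u_*'\av{Z,\cdot}$. Since $\mathcal A(\xi)u_*'=|\xi|^2(Du_*'+\hat J(S\circ u_*)')$, we have for $\xi\ne0$
\[
\hat{\mathcal L}_0=\mathcal A\,(1+|\xi|^{-2}\Pi),\qquad \hat{\mathcal L}_0^{-1}=\big(1-(1+|\xi|^2)^{-1}\Pi\big)\mathcal A^{-1}.
\]
By Hypothesis \ref{h:2}, $\mathcal A^{-1}$ is bounded for $|\xi|\ge\xi_0$. The equation then also bounds $v_\sigma$, $|\xi|^2Dv$ and their $\sigma$-derivatives.

At $\xi=0$, pairing $\hat{\mathcal L}_0v=H$ with $Z$ gives $\av{Z,v}=\av{Z,H}$, because $d=1$. Hence $\hat{\mathcal L}_0(0)$ is injective. It has Fredholm index zero, so it is invertible. The inverse symbol is therefore uniformly bounded. Conjugation by a weight with small logarithmic derivatives is a small perturbation, and this proves the lemma for constant $\phi$.

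In general, let $\delta=\sup|\nabla\phi|_x$. The coefficients of $\mathcal L_\phi-\mathcal L_{\phi(z)}$ have local norm $O(\delta\jp{x-z})$. With a partition of unity $\{\chi_z\}_{z\in\mathbb Z^2}$, the operator $\sum_z\mathcal L_{\phi(z)}^{-1}\chi_z$ is thus a right inverse up to an error bounded by $C\delta\M_a$. A Neumann series removes the error. If $\mathcal L_\phi v=0$, then applying $\mathcal L_{\phi(z)}^{-1}$ bounds the local norm of $v$ at $z$ by $C\delta\|v\|_{\mathcal Y}$. Hence $v=0$.
\end{proof}

\subsection{The linearized eikonal operator}

Fix a smooth radial $\chi\ge0$, supported in $B_1$, with $\int\chi=1$. For small $F$ define
\[
\Psi(x)=\begin{cases}FK_0(q|x|),&F>0,\\1-F\log|x|,&F\le0,\end{cases}\qquad\psi=\Psi*\chi,\qquad\rho(x)=\jp x^{-2-\alpha}\jp{qx}.
\]
Then $(\Delta-q^2)\psi=-2\pi F\chi$, and $\psi=(1+O(q^2))\Psi$ for $|x|\ge1$, with a constant factor. Put $e=x/|x|$. The standard expansions of $K_0$ give, for $j=1,2,3$,
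\begin{equation}\label{e:in}
|\nabla^j\log\psi|\lesssim\frac{|F|}{\psi\,\jp x^j},\qquad\frac{|F|}\psi\lesssim\min\big(1,|F|\log(2+|x|)\big)\qquad(q|x|\le2).
\end{equation}
For $q|x|\ge2$ they give
\begin{equation}\label{e:out}
|\nabla\log\psi+qe|\lesssim|x|^{-1},\quad|\partial_r^2\log\psi|\lesssim|x|^{-2},\quad|\nabla^j\log\psi|\lesssim q|x|^{1-j}.
\end{equation}
Define
\[
\mathcal G\mu(x)=-\frac1{2\pi}\int\Gamma(x,y)\mu(y)\,dy,\qquad\Gamma(x,y)=\frac{\psi(y)}{\psi(x)}\,\frac{\Psi(x-y)-\psi(x)}F ,
\]
where $\Gamma$ is extended continuously to $F=0$.

\begin{Lemma}\label{l:G}
Let $\|\mu\|_{1,x}\le\rho(x)$ for all $x$. Then $h=\mathcal G\mu$ solves $(\Delta-q^2)(\psi h)=\psi\mu-\chi\int\psi\mu$. Uniformly in $F$,
\begin{gather*}
|h|\lesssim\jp x^{-\alpha}+q^\alpha,\qquad|\nabla h|\lesssim\jp x\jp{qx}^{-1/2}\rho,\\
\|\nabla^2h\|_{0,x}\lesssim\rho\log(2+|x|),\qquad\|\nabla^3h\|_{0,x}\lesssim\rho,
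\end{gather*}
and $\|\partial_r^2h\|_{1,x}\lesssim\rho/q$ for $q|x|\ge2$. If $F>0$, then $h(re)$ converges as $r\to\infty$, uniformly in $e$.
\end{Lemma}

The proof is in Appendix \ref{s:A}. The absence of a logarithm in the bound for $\nabla^3h$ is what closes the fixed point argument below.

\section{Time-periodic defects}\label{s:4}

We first reduce the periodic problem exactly to a scalar equation for $\phi$. We then solve that equation together with a matching condition for $F$.

\subsection{Reduction to the phase}

Let $\sigma=\omega t$ and $\Omega=\omega-\omega_0$. Write $U=u_*(\theta)+v$, with $\theta=\sigma+\phi(x)$, and put $m=\av{Z(\theta),v}$. For given $\phi$ we solve the modified equation
\begin{equation}\label{e:mod}
\omega U_\sigma-\Delta(DU+J*S(U))-f(U)-\eps g(x,U)+\mathcal D_\phi(\Delta\phi+m)=0 .
\end{equation}
If in addition $\Delta\phi+m=0$, then $U$ solves \eqref{e:main}.

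\begin{Proposition}\label{p:red}
If $\delta_1=\sup_x|\nabla\phi|_x+|\Omega|+|\eps|$ is small, then \eqref{e:mod} has a unique small solution $v\in\mathcal Y$. It is locally smooth in $(\phi,\Omega,\eps)$, and
\begin{equation}\label{e:v}
|v|_x\lesssim\M_a\big(|\nabla\phi|_\cdot^2+|\Omega|+|\eps|\jp\cdot^{-2-\alpha}\big)(x).
\end{equation}
Moreover $m=m_0(\nabla\phi,\Omega)+A(\nabla\phi,\Omega):\nabla^2\phi+\eps G+\mathcal R$, where:
\begin{itemize}
\item $m_0$ and the symmetric matrix $A$ are smooth and $O(2)$-equivariant, with $m_0=|p|^2-\Omega+O(|p|^4+\Omega^2)$ and $A(0,0)=0$;
\item $|G|_x\lesssim\jp x^{-2-\alpha}$ and $\int G=M$;
\item $\|\mathcal R\|_{1,x}\lesssim\M_a\big(\delta_1\|\nabla^3\phi\|_{0,\cdot}+\|\nabla^2\phi\|_{1,\cdot}^2\big)(x)+\delta_1|\eps|\jp x^{-2-\alpha}$.
\end{itemize}
\end{Proposition}

\begin{proof}
The terms containing $\Delta\phi$ cancel in \eqref{e:mod}, which becomes
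\[
\mathcal L_\phi v=-\Omega(u_*'+v_\sigma)+Du_*''|\nabla\phi|^2+J*\big((S\circ u_*)''|\nabla\phi|^2\big)+\eps g(x,U)+O(v^2).
\]
Lemma \ref{l:inv} and the contraction principle give $v$ and \eqref{e:v}. Implicit differentiation gives local smoothness, with variations of $\phi$ measured in $\|\cdot\|_{3,x}$. It also gives $D_\phi m=O(\delta_1)$. By uniqueness, $m$ is unchanged when a constant is added to $\phi$, and for $\eps=0$ it commutes with Euclidean motions.

Put $G=\av{Z,\mathcal L_0^{-1}g(\cdot,u_*)}$. Comparison with the constant phase $\phi(x)$ shows that $|\partial_\eps m-G|_x\lesssim\delta_1\jp x^{-2-\alpha}$. It remains to treat $\eps=0$. Define
\[
m_0(p,\Omega)=m[p\cdot x],\qquad A(p,\Omega):Q=D_\phi m[p\cdot x]\big(\tfrac12x\cdot Qx\big)(0).
\]
The last statement of Lemma \ref{l:inv} gives $\int G=M$ and, since $b=1$, the expansion of $m_0$.

Fix a point, say $0$. Let $p=\nabla\phi(0)$, and let $Q$ be the mean of $\nabla^2\phi$ over $B_1$. The remainder $\phi-\phi(0)-p\cdot x-\frac12x\cdot Qx$ is controlled by $\nabla^3\phi$. Taylor's formula at $p\cdot x$ and translation invariance give, on $B_1$,
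\[
m=m_0(p,\Omega)+\nabla_pm_0(p,\Omega)\cdot Qx+A(p,\Omega):Q
\]
up to an error in $H^1$ of the size allowed for $\mathcal R$. The function $m_0(\nabla\phi,\Omega)+A(\nabla\phi,\Omega):\nabla^2\phi$ has the same expansion.
\end{proof}

\subsection{Matching and proof of Theorem \ref{t:1}}

We first choose the parameters. For small $k$ let $\Omega=k^2+O(k^4)$ solve $m_0(ke,\Omega)=0$. The solution of \eqref{e:mod} with $\phi=-kx_1$ and $\eps=0$ is then a wave train of \eqref{e:main}. By symmetry,
\[
A(\pm ke,\Omega)=A_\perp I+(A_\parallel-A_\perp)\,e\otimes e,\qquad A_\parallel,A_\perp=O(k^2).
\]
Given $F>0$, determine $k=q+O(q^3)$ from $e\cdot\nabla_pm_0(ke,\Omega)=2q(1+A_\perp)$, and put $\lambda=k/q$. For $F\le0$ put $k=\Omega=A_\perp=0$ and $\lambda=1$. With these choices
\[
H(p)=m_0(p,\Omega)-(1+A_\perp)(|p|^2-k^2)/\lambda
\]
vanishes to second order at $k^2$, as a function of $|p|^2$. Hence
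\begin{equation}\label{e:H}
|H(p)|\lesssim(|p|^2-k^2)^2,\qquad|A(p,\Omega)-A(-ke,\Omega)|\lesssim(|p|+k)|p+ke|.
\end{equation}

Our ansatz is $\phi=\lambda\log\psi+h$, with $h=\mathcal G\mu$. Proposition \ref{p:red} and Lemma \ref{l:G} give
\[
\frac{\Delta\phi+m}{1+A_\perp}=\mu+\eps G+\mathcal N-\frac\chi\psi\Big(2\pi F+\int\psi\mu\Big),
\]
where
\[
\mathcal N=\frac{|\nabla h|^2}\lambda+\frac{2\pi F\chi}{\psi}(h+1-\lambda)+\frac{H(\nabla\phi)+(A-A_\perp I):\nabla^2\phi+\mathcal R-\eps A_\perp G}{1+A_\perp}.
\]
It therefore suffices to solve
\begin{equation}\label{e:fix}
\mu=-\eps G-\mathcal N,\qquad F=-\frac1{2\pi}\int\psi\mu .
\end{equation}

\begin{Lemma}\label{l:N}
If $|F|\le B|\eps|$, $\|\mu\|_{1,x}\le B|\eps|\rho$, and $\eps$ is small, then $\|\mathcal N\|_{1,x}\le C_B\eps^2\rho$.
\end{Lemma}

\begin{proof}
Every positive power of $q$ is $O(\eps^2)$, and $\delta_1\lesssim|\eps|$. Lemma \ref{l:G} gives $|\nabla h|^2\lesssim\eps^2\jp x^{-\alpha}\rho$. The terms containing $\chi$ or $G$ are clearly of the stated size.

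For $q|x|\le2$ let $\beta=|\eps|\log(2+|x|)/\jp x$. By \eqref{e:in} and Lemma \ref{l:G},
\[
|\nabla\phi|+k\lesssim\beta,\qquad\|\nabla^2\phi\|_{1,x}\lesssim\beta/\jp x,\qquad\|\nabla^3\phi\|_{0,x}\lesssim|\eps|\rho .
\]
The remaining terms are thus $O(\beta^4+\beta^3/\jp x+\beta^2/\jp x^2+\eps^2\rho)=O(\eps^2\rho)$.

For $q|x|\ge2$ we have $\rho\asymp q|x|^{-1-\alpha}$. By \eqref{e:out} and Lemma \ref{l:G},
\begin{gather*}
|\nabla\phi+ke|\lesssim|x|^{-1}+|\nabla h|\lesssim q,\qquad\|\partial_r^2\phi\|_{1,x}\lesssim|x|^{-2}+|\eps|\rho/q,\\
\|\nabla^2\phi\|_{1,x}\lesssim q/|x|+|\eps|\rho\log|x|,\qquad\|\nabla^3\phi\|_{0,x}\lesssim q|x|^{-2}+|\eps|\rho .
\end{gather*}
By \eqref{e:H}, $H$ is $O(q^2|\nabla\phi+ke|^2)$, and
\[
(A-A_\perp I):\nabla^2\phi=O(q^2)\partial_r^2\phi+O(q|\nabla\phi+ke||\nabla^2\phi|).
\]
Since $q|x|^{-2}\lesssim q^{1-\alpha}\rho$, these terms and $\mathcal R$ are $O(\eps^2\rho)$. In both regions, differentiating the products once produces only factors that were just estimated, so the bounds hold in $H^1(B_1(x))$.
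\end{proof}

\begin{proof}[Proof of Theorem \ref{t:1}]
Consider the convex set of pairs $(\mu/\rho,F)$ with $\sup_x\|\mu/\rho\|_{1,x}\le B|\eps|$ and $|F|\le B^2|\eps|$. It is compact in $L^2_{\rm loc}\times\R$. Since $\int\psi\rho\lesssim1$, Lemma \ref{l:N} shows that the right-hand sides of \eqref{e:fix} map this set into itself, for $B$ large and $\eps$ small.

The map is continuous. Indeed, $\psi$, $\rho$ and $\Gamma$ are continuous in $F$, also at $F=0$, with dominated integrands. Along a convergent sequence $\phi$ therefore converges weakly in $H^3_{\rm loc}$. The corresponding $v$ converge locally uniformly and weakly, by compactness and the uniqueness in Proposition \ref{p:red}. The Schauder--Tychonoff theorem now gives a solution of \eqref{e:fix}.

As $|x|\to\infty$, we have $\|\nabla^2\phi\|_{1,x}\to0$ and $\nabla\phi+ke\to0$. By local smoothness, $U$ approaches the solution of \eqref{e:mod} with $\eps=0$ and affine phase of slope $-ke$. This is the wave train, or $u_*$ if $F\le0$. The expansion of $\log K_0$ and Lemma \ref{l:G} give the stated asymptotic phases.

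Finally, $2\pi F=\int\psi(\eps G+\mathcal N)=\eps M+O(\eps^2)$ and $\mu/\eps\to-G$. Hence $(\psi-1)/\eps$, $h/\eps$ and $(\phi-\phi(0))/\eps$ converge locally as $\eps\to0$, with at most polynomial growth. Up to $O(q^2)$, locally,
\[
\mathcal N=m-\eps G-|\nabla\log\psi|^2-2\nabla\log\psi\cdot\nabla h+2\pi F\chi h/\psi .
\]
The second-order Taylor expansion of $m$ at $(\phi,\Omega,\eps)=0$ shows that $\mathcal N/\eps^2$ converges locally. By dominated convergence, $\eps^{-2}(2\pi F-\eps M)$ has a limit.
\end{proof}

We record a consequence of the construction. We use $\Delta\phi=-m$ and local elliptic regularity to bound $\nabla^2\phi$ pointwise, and obtain
\begin{equation}\label{e:ref}
|\nabla\phi-\nabla\log\psi|+|\nabla^2\phi|+|v|_x+|\Omega|\lesssim|\eps|\big(\jp x^{-1}+q\big).
\end{equation}

\section{The initial value problem}\label{s:5}

We shift $u_*$ so that $\vartheta=0$. If $F>0$, we translate $U$ in time so as to remove the constant $\lambda\log F$ from $\phi$. Then $\phi=\lambda\log K_0(q|x|)+O(q^\alpha)$ for $|x|\gtrsim1/q$.

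\subsection{Two phases}

We compare $u$ with two references. For $i=0$ let $U_0=u_*(\omega_0t)$ and $\phi_0=0$. For $i=1$ let $U_1=U$, $\omega_1=\omega$ and $\phi_1=\phi$. Let $\tau$ be a large multiple of the temporal period of $U_0$, and put $t_j=j\tau$ and $\M=\M_{1/\sqrt\tau}$.

Starting from $\eta_i(0)=-\phi_i$, define phase shifts $\eta_i$ recursively by
\begin{gather}
\theta_i=\omega_it+\phi_i+\eta_i,\quad w_i=u-U_i(x,t+\eta_i/\omega_i),\quad r_{ij}=\jp{Z(\theta_i),w_i}\big|_{t=t_j},\notag\\
\eta_i(t_j+s)=e^{s\Delta}\big(\eta_i(t_j)+\tfrac s\tau r_{ij}\big),\qquad0\le s\le\tau.\label{e:eta}
\end{gather}
Thus $(\partial_t-\Delta)\eta_i=\tau^{-1}e^{s\Delta}r_{ij}$. We drop the index $i$ when convenient. The next lemma shows that the right-hand side is the eikonal nonlinearity, up to small errors.

\begin{Lemma}\label{l:step}
There is $\delta_\tau>0$ with the following property. Suppose that $|\eps|+\sup_x(|\nabla\eta|+|\nabla^2\eta|+|w|_x)\le\delta_\tau$ at time $t_j$. Let $p=\nabla\eta(x,t_j)$ and $p_i=\nabla\phi_i(x)$. Then
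\begin{multline*}
\big|w(t_{j+1})-\tau(|p|^2+2p\cdot p_i)\,u_*'(\theta(x,t_{j+1}))\big|_x\\
\le C\tau^{-1/2}\M\big(|w|+\tau|\nabla^2\eta|\big)(x,t_j)+C|p|(|p|+|p_i|)+C_\tau|\eps|\,b_i,
\end{multline*}
where $b_0=e^{-|x|/\sqrt\tau}$, $b_1=|p|(\jp x^{-1}+q)$, and $C$ is independent of $\tau$.
\end{Lemma}

\begin{proof}
For $i=0$, setting $\eps=0$ during the step changes $u(t_{j+1})$ by at most $C_\tau|\eps|b_0$. So we may assume that $U_i$ is an exact solution.

Let $y$ be the displacement from $x$, and let $\bar\theta=\theta(x,t_j)$. Write $U_i=V(y,\omega_it+\phi_i)$, with $V(y,\cdot)=u_*+\tilde v(y,\cdot)$. Collect the perturbation and the reference in
\[
\mathsf A=(h,w)=(\eta-\eta(x),w),\qquad\mathsf B=(\varphi,\tilde v,\omega_i-\omega_0,\eps),\quad\varphi=\phi_i-\phi_i(x).
\]
Then $w(t_{j+1})=\mathcal W(\mathsf A,\mathsf B)$, where
\[
\mathcal W=\mathcal S_\tau\big(V(\bar\theta+\varphi+h)+w\big)-V\Big(\bar\theta+\omega_i\tau+\varphi+e^{\tau\Delta}\big(h+\jp{Z(\bar\theta+\varphi+h),w}\big)\Big).
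\]
This map is locally smooth. For our $\mathsf B$ we have $\mathcal W(0,\mathsf B)=0$, because time translates of $U_i$ are solutions.

Split off the affine parts: $\mathsf A=(p\cdot y,0)+\mathsf A_2$ and $\mathsf B=(p_i\cdot y,0,0,0)+\mathsf B_2$. Put
\[
\mathcal Z(p)=\mathcal S_\tau(u_*(\bar\theta+p\cdot y))-u_*(\bar\theta+p\cdot y)\quad\text{at }\eps=0 .
\]
Taylor's formula, with sizes measured by $\M_a$ at $x$, gives
\[
w(t_{j+1})=D_{\mathsf A}\mathcal W(0,0)\mathsf A_2+\mathcal Z(p+p_i)-\mathcal Z(p_i)+O_\tau\big(\delta_\tau|\mathsf A_2|+|p||\mathsf B_2|\big).
\]
Here $|\mathsf A_2|\lesssim\M(|w|+|\nabla^2\eta|)$. Also $\mathsf B_2=0$ for $i=0$, while $\mathsf B_2$ is bounded by \eqref{e:ref} for $i=1$.

The first term is the operator of Lemma \ref{l:heat}, applied to $u_*'(\bar\theta)(h-p\cdot y)+w$. The local norm of $h-p\cdot y$ at $y$ is at most $C\tau e^{2|y|/\sqrt\tau}\M|\nabla^2\eta|(x)$. So this term has the stated size.

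By symmetry, $\mathcal Z(p)=|p|^2z(\tau)+O_\tau(|p|^3)$, and this expansion can be differentiated in $p$. Here $z(0)=0$ and
\[
\dot z=f'(u_*)z+Du_*''+\bar J(S\circ u_*)''.
\]
The component $\jp{Z,z}$ grows at the mean rate $b=1$, and the stable components stay bounded. Hence $z(\tau)=\tau u_*'(\bar\theta)+O(1)$. Taking $\delta_\tau$ small completes the proof.
\end{proof}

\subsection{Weights and regularity}

Fix a large length $\ell_0$, and put
\[
L(t)=\min\big((\ell_0^2+t)^{1/2},1/q\big),\qquad\ell(x,t)=\min(\ell_0+|x|,L(t)).
\]
Let $t_*$ be the time at which $L$ reaches $1/q$, with $t_*=\infty$ if $q=0$. In this section we put $R=L$ for $t\le t_*$, and afterwards we define $R$ by $K_0(qR)=K_0(1)e^{-\Omega(t-t_*)/\lambda}$. For $t\ge q^{-2}$ this differs from the radius in Theorem \ref{t:2} by $O(1/q)$. For $t>t_*$ we have $R'\asymp q$. The weights are
\[
\rho_0=\frac1\ell\,e^{-(|x|-R)_+/2L},\qquad\rho_1=\frac1{\sqrt{\ell L}}\,e^{-(R-|x|)_+/2L}.
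\]
Our goal is the bound
\begin{equation}\label{e:boot}
|\nabla\eta_i|\le\Lambda\rho_i\quad\text{on }\R^2\times[0,t^*],\qquad i=0,1,
\end{equation}
with $t^*=\infty$.

The parameters are chosen in the following order. The constant $\Lambda$ depends only on the equation, and is fixed in Proposition \ref{p:boot}. Next $\tau$ is large. Then $\ell_0\ge\tau^5$ is large in terms of $\tau$. Last, $|\eps|+\delta$ is small in terms of $\ell_0$. We write $o(1)$ for quantities that tend to zero uniformly as $\tau\to\infty$ under this convention. In particular, \eqref{e:ref} is $o(1/\ell)$ even after multiplication by $C_\tau$. By \eqref{e:in}--\eqref{e:out}, $\ell|\nabla\phi|\le C_1$, with $C_1$ independent of all these parameters.

Let $Q(x,t)$ be the cylinder $B_{\ell/8}(x)\times(t-\ell^2/64,t]$, with $\ell=\ell(x,t)$. For functions extended by zero to negative times, put
\[
\nn H=\sup_{x,\ t\le t^*}\frac{\ell}{\rho_i}(x,t)\Big(\frac1{|Q|}\int_{Q(x,t)}|H|^8\Big)^{1/8}.
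\]
On the doubled cylinder, $\ell\asymp\ell(x,t)$ and $\rho_i\lesssim\rho_i(x,t)$. Also, $\log\ell$ and $\log\rho_i$ are Lipschitz in $x$ with constant $O(1/\ell_0)$. Consequently, delays of length $O(\tau)$ and averages with exponential kernels of width $\sqrt\tau$ are uniformly bounded for $\nn\cdot$.

\begin{Lemma}\label{l:reg}
Assume \eqref{e:boot}. For $i=0,1$ and up to time $t^*$:
\begin{enumerate}
\item[(a)] $\nn{\nabla^2\eta_i}+\nn{\partial_t\eta_i}\le C_\Lambda$, and $\nn{\partial_t\eta_i-\Delta\eta_i-2\nabla\phi_i\cdot\nabla\eta_i-|\nabla\eta_i|^2}=o(1)$;
\item[(b)] $|w_i|_x+\tau|\nabla^2\eta_i|=o(\rho_i)$ at the times $t_j$;
\item[(c)] $\eta_0-\eta_1-\Omega t-\phi$ and its gradient are $o(1/\ell)$;
\item[(d)] $|\nabla\eta_i|=o(\rho_i)$ for $t\le\ell_0^3$, the function $\sup_x|\nabla\eta_i|/\rho_i$ is continuous up to time $t^*+\tau$ or the first $t_j>t^*$, whichever comes first, and $\eta_0\to0$ as $|x|\to\infty$.
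\end{enumerate}
\end{Lemma}

\begin{proof}
By \eqref{e:eta}, $\tau|\nabla^2\eta(t_{j+1})|\lesssim\M(\sqrt\tau|\nabla\eta|+|w|)(t_j)$. Together with Lemma \ref{l:step}, this gives $|w|_x+\tau|\nabla^2\eta|\le C_\Lambda\tau/\ell_0$ by induction. So Lemma \ref{l:step} applies at every $t_j\le t^*$.

Now iterate that lemma and \eqref{e:eta} a finite number of times. The functions $w_0$, $\eta_0$, $\nabla\eta_0$, $\nabla^2\eta_0$ are $O((\delta+|\eps|)e^{-|x|/\sqrt\tau})$, and $w_1$, $\nabla\eta_1$, $\nabla^2\eta_1$ are $O(\delta+|\eps|)$. The constants depend on $\tau$ and on the number of steps. This proves (d), and all the claims for $t\le\ell_0^3$. It also shows that the norms below are finite when $t^*<\infty$, which we may assume.

On $[t_j,t_{j+1})$ put $\mathsf w=|w(t_j)|_x/\tau$ and $\mathsf s=|\nabla^2\eta(t_j)|$. We use the interior parabolic estimate \cite[Chapter VII]{Li}, in the form
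\[
\|\nabla^2\eta\|_{L^8(Q)}+\|\eta_t\|_{L^8(Q)}\lesssim\|\eta_t-\Delta\eta\|_{L^8(2Q)}+\ell^{-1}\|\nabla\eta\|_{L^8(2Q)}.
\]
It gives $\nn{\nabla^2\eta}+\nn{\eta_t}\lesssim\Lambda+\nn{\mathsf w}$. Next, average the identity
\[
\eta(t_{j+1})=e^{(\tau-s)\Delta}\eta(t_j+s)+(1-s/\tau)e^{\tau\Delta}r_{ij}
\]
over $0<s<\tau/2$, and differentiate twice in $x$. This gives $\nn{\M\mathsf s}\lesssim\Lambda+\nn{\mathsf w}$. Since $(\M\mathsf w)^8\lesssim\int e^{-8|x-y|/\sqrt\tau}\mathsf w(y)^8dy$, we also have $\nn{\M\mathsf w}\lesssim\tau^{1/8}\nn{\mathsf w}$.

Divide the estimate of Lemma \ref{l:step} by $\tau$. Its last term is then $o(\rho_i/\ell)$, and we obtain
\[
\nn{\mathsf w}\le C_\Lambda+C\tau^{-3/8}(\Lambda+\nn{\mathsf w}).
\]
Hence $\nn{\mathsf w}\le C_\Lambda$, which gives the first part of (a). Moreover, the right-hand side of Lemma \ref{l:step}, divided by $\tau$, is $o(1)$ in $\nn\cdot$.

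The cylinders have volume $\asymp\ell^4$, so these bounds imply $\M(\mathsf w+\mathsf s)\le C_\Lambda\tau\ell^{-1/2}\rho_i$ on every completed step. One more step gives (b), since $\ell\ge\tau^5$. By (b) and \eqref{e:eta}, $\nabla\eta$ varies by $o(\rho_i)$ over times $O(\tau)$ and distances $O(\sqrt\tau)$, also after Gaussian averaging. Likewise $\nabla\phi$ varies by $o(1/\ell)$. Pairing Lemma \ref{l:step} with $Z(\theta)$ now gives the second part of (a).

Finally, both representations describe the same $u$. So $u_*(\theta_0)-u_*(\theta_1)=o(1/\ell)$ at the times $t_j$. The difference $\theta_0-\theta_1=\eta_0-\eta_1-\Omega t-\phi$ vanishes initially and changes by $o(1/\ell)$ during each step. It therefore cannot pass to a nonzero period of $u_*$, and it stays $o(1/\ell)$. Its second derivatives are also $o(1/\ell)$, and interpolation gives (c).
\end{proof}

\subsection{Limit problems}

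We need two facts about the equation
\begin{equation}\label{e:y}
y_T=K_0^{-2}\,\mathrm{div}(K_0^2\nabla y),\qquad X\ne0,
\end{equation}
which says that $e^TK_0(|X|)y$ is caloric. Suppose that, locally uniformly in $T$, we have $|\nabla y|\lesssim|X|^{-1/2}$ near $0$, and that $K_0y$ and $K_0\nabla y$ decay exponentially. Then boundary terms on small circles vanish. So $\int K_0^2y$ is constant, and
\begin{equation}\label{e:en}
\frac d{dT}\int K_0^2y^2=-2\int K_0^2|\nabla y|^2 .
\end{equation}
Moreover, with $Y=K_0(y-y(0))$, integration by parts gives $\int K_0^2|\nabla y|^2=\int|\nabla Y|^2+Y^2$. If $\bar y$ denotes the $K_0^2$-weighted mean of $y$, it follows that
\begin{equation}\label{e:gap}
\int K_0^2(y-\bar y)^2\le\int Y^2\le\int K_0^2|\nabla y|^2 .
\end{equation}

\begin{Proposition}\label{p:boot}
For a suitable $\Lambda$, and parameters chosen as above, \eqref{e:boot} holds with $t^*=\infty$.
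\end{Proposition}

\begin{proof}
Call a point {\em proper} for $i=0$ if $|x|\ge R$, and proper for $i=1$ if $|x|\le R$. We claim that \eqref{e:boot} implies
\begin{equation}\label{e:claim}
|\nabla\eta_i|\le(C_0+o(1))\rho_i\quad\text{at proper points},
\end{equation}
with $C_0$ independent of $\Lambda$. At all other points $\rho_i=1/\ell\ge\rho_{1-i}$. There Lemma \ref{l:reg}(c) gives $|\nabla\eta_i|\le(C_0+C_1+o(1))\rho_i$. We may then take $\Lambda=C_0+C_1+1$, and the proposition follows by continuity from Lemma \ref{l:reg}(d).

To prove \eqref{e:claim}, take any sequence of parameters with $\tau\to\infty$, of solutions, and of proper points $(x_n,t_n)$ with $\ell_0^3\le t_n\le t^*$. We pass to subsequences freely. Let $\ell_n$, $L_n$ and $\kappa_n\le1$ be the values of $\ell$, $L$ and $\ell\rho_i$ at these points.

We rescale parabolically by a length comparable to $\ell_n$, and we divide $\eta_i$ by $\kappa_n$ if $\kappa_n\to0$. By Lemma \ref{l:reg}(a), the rescaled functions are locally bounded in $W^{2,1}_8$, modulo constants. Their gradients therefore converge locally uniformly, up to the final time. The limit solves
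\[
y_T=\Delta y+2\beta\cdot\nabla y+|\nabla y|^2 ,
\]
where $\beta$ is the limit of the rescaled $\nabla\phi_i$. The last term is absent if $\kappa_n\to0$. If $\ell_0/\ell_n\to0$, all this holds away from the image of $x=0$. By \eqref{e:in} and \eqref{e:ref}, $\beta=0$ when $q\ell_n\to0$. We must show that the limit of $|\nabla\eta_i|/\rho_i$ at $(x_n,t_n)$ is at most $C_0$.

{\em Case 1: $\ell_n/L_n\to0$.} Here $i=1$ and $\kappa_n\to0$. Rescale by $\ell_n$ about $(0,t_n)$. The limit is caloric for $X\ne0$ and $T\le0$, with $|\nabla y|\le\Lambda|X|^{-1/2}$. It is bounded near $X=0$, so the singularity is removable. Then $\nabla y(T)=e^{s\Delta}\nabla y(T-s)=O(s^{-1/4})$ for every $s>0$. Hence $\nabla y=0$.

In the remaining cases $\ell_n\asymp L_n$ and $|x_n|\gtrsim L_n$.

{\em Case 2: $q^2t_n$ is bounded and $|x_n|/L_n\to\infty$.} Here $i=0$ and $\kappa_n\to0$. Put $X=(x-x_n)/L_n$ and $T=t/L_n^2$. The final value of $T$ has a limit in $[1,\infty)$, and $\nabla y$ is caloric with at most exponential growth. For $T<1$ the ratio $L(t)/L_n$ has a limit below one, so the rescaled weight tends to zero. Thus $\nabla y=0$ for $T<1$, and hence for all $T$.

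{\em Case 3: $q^2t_n\to0$ and $|x_n|\asymp L_n$.} Put $X=x/L_n$ and $T=t/L_n^2\in(0,1]$, and let $\Phi$ be the limit of $\eta_0$. By Lemma \ref{l:reg}(c), $\nabla\Phi$ is also the limit of the rescaled $\nabla\eta_1$. Integrating \eqref{e:boot} from infinity gives $|\Phi|\lesssim e^{-|X|/2\sqrt T}$. So $e^\Phi$ is bounded and caloric, with a removable singularity, and $e^\Phi-1\to0$ in $L^1$ as $T\to0$. Hence $\Phi=0$.

{\em Case 4: $q^2t_n$ has a limit in $(0,\infty)$ and $q|x_n|\asymp1$.} Put $X=qx$ and $T=q^2t$. Let $\Phi$ and $y_1$ be the limits of $\eta_0$ and $\eta_1$. By Lemma \ref{l:reg}(c), $e^\Phi=e^TK_0e^{y_1}$. This function is caloric for $X\ne0$, and $|\nabla y_1|\lesssim|X|^{-1/2}$ near $0$.

For $T\le1$, \eqref{e:boot} gives $|\Phi|\lesssim e^{-|X|/2\sqrt T}$ where $|X|\ge\sqrt T$. Elsewhere it gives
\[
e^\Phi\lesssim K_0(|X|)/K_0(\sqrt T)\lesssim1+\log(\sqrt T/|X|).
\]
So $e^\Phi-1\to0$ in $L^2$ as $T\to0$. By Lemma \ref{l:W}, $W$ has the same properties. Applying \eqref{e:en} to $(e^\Phi-W)/(e^TK_0)$ shows that $e^\Phi=W$. Lemma \ref{l:W} now bounds the ratio independently of $\Lambda$. We have also shown that
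\begin{equation}\label{e:conv}
\eta_0\to\log W,\qquad\eta_1\to\log\big(W/(e^TK_0)\big)
\end{equation}
locally uniformly for $X\ne0$ and $T>0$, as long as \eqref{e:boot} holds.

{\em Case 5: $q^2t_n\to\infty$ and $q|x_n|\asymp1$.} Here $i=1$ and $\kappa_n\to0$. Rescale by $1/q$ about $(0,t_n)$. Since $R'/q\to1$, the limit solves \eqref{e:y} for $T\le0$, with
\[
|\nabla y|\lesssim(1+|X|^{-1/2})e^{(|X|-T)/2}.
\]
Thus $\mathcal V(T)=\int K_0^2(y-\bar y)^2\lesssim e^{-T}$. By \eqref{e:en} and \eqref{e:gap}, $\mathcal V(T)\le e^{-2s}\mathcal V(T-s)\lesssim e^{-s-T}$ for every $s>0$. Hence $\nabla y=0$.

{\em Case 6: $q^2t_n\to\infty$ and $q|x_n|\to\infty$.} Rescale by $1/q$ about $(x_n,t_n)$. Let $x_n/|x_n|\to e$ and $q(|x_n|-R(t_n))\to\xi_0$.

If $\xi_0=+\infty$, then $i=0$, and $\nabla y$ is an ancient caloric function bounded by $\Lambda e^{(T-e\cdot X)/2}$. Solving forward from time $T-s$ improves this bound by the factor $e^{-s/2}e^{s/4}$, so $\nabla y=0$. If $\xi_0=-\infty$, then $i=1$, $\beta=-e$, and the bound is $\Lambda e^{(e\cdot X-T)/2}$. The factor is now $e^{s/2}e^{-3s/4}$, and again $\nabla y=0$.

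It remains to treat finite $\xi_0$, where we must locate the front independently of $\Lambda$. Fix $x_*$ with $|x_*|=1/q$. By Lemma \ref{l:reg}(a) and \eqref{e:boot}, for $t\ge t_*$,
\begin{equation}\label{e:core}
\begin{aligned}
|\eta_1(x_*,t)-\eta_1(x_*,t')|&\le C_\Lambda e^{-qR(t)/2}&&(t\le t'\le t^*),\\
|\eta_1(x,t)-\eta_1(x_*,t)|&\le C_\Lambda e^{-q(R(t)-|x|)/2}&&(|x|\le R(t)).
\end{aligned}
\end{equation}
For the first line, sum over time intervals of length $q^{-2}$. For the second, integrate the gradient. Apply \eqref{e:conv} at a large fixed $T$, and use $e^{-T}W\to2K_0$. It follows that $\eta_1(x_*,t)\to\log2$ whenever $q^2t\to\infty$.

Put $\xi=\xi_0+e\cdot X-T$. By the definition of $R$, the rescaled function $\Omega t+\phi$ tends to $1+\log K_0(1)-\xi$. With $c=1+\log(2K_0(1))$, Lemma \ref{l:reg}(c) and \eqref{e:core} show that the limit $\Phi$ of $\eta_0$ satisfies
\[
\Phi=c-\xi+O(e^{\xi/2})\quad(\xi\le0),\qquad\Phi=O(e^{-\xi/2})\quad(\xi\ge0).
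\]
So $e^\Phi-1-e^{c-\xi}$ is an ancient caloric function of size $O(e^{-\xi/2})$. It vanishes, by the argument used for $\xi_0=+\infty$. Therefore $|\nabla\Phi|\le e^{c-\xi}$ and $|\nabla\Phi+e|\le e^{\xi-c}$, and the ratio is at most $e^{|c|}$. This proves \eqref{e:claim}.
\end{proof}

\subsection{Proof of Theorem \ref{t:2}}

Fix $\tau$, $\ell_0$ and $\delta_0$ so that Proposition \ref{p:boot} holds. By Lemma \ref{l:reg}(b), $u$ is close to a slow modulation of $u_*$ at every $t_j$. By the local smoothness of $\mathcal S_t$, it is also close in between. So $u$ never reaches the region where the equation was cut off.

Integrating \eqref{e:boot} from infinity gives $|\eta_0|\lesssim e^{-(|x|-R)/2L}$ for $|x|\ge R$. If $F>0$, then \eqref{e:core} shows that $\eta_1(x_*,t)$ has a limit $\omega t_\infty$, and that
\[
|\eta_1-\omega t_\infty|\lesssim e^{-q(R-|x|)/2}\qquad(|x|\le R).
\]
If $F\le0$, then $|\eta_1(x,t)-\eta_1(0,t)|\lesssim(\jp x/L)^{1/2}$ for $|x|\le L$.

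Together with Lemma \ref{l:reg}(b), these bounds give (1) and (2) at the times $t_j$. At the remaining values of $x$ the inequalities are trivial, because the local norms are bounded. The local Lipschitz bound for $\mathcal S_t$, $0\le t\le\tau$, extends them to all times.

For (3), take a sequence with $\eps,\delta\to0$. Let $\tau$ and $\ell_0$ tend to infinity slowly enough that our convention on the parameters holds. Then (3) follows from \eqref{e:conv} and Lemma \ref{l:reg}(b). \qed

\section{Discussion}\label{s:6}

Theorem \ref{t:1} settles, for the class \eqref{e:main}, the problem posed in \cite{JV} of constructing target patterns without a phase model. It also gives the contact defects that were conjectured there for the phase model. In the zero mass case it reduces the question to the sign of $M_2$, which we have not determined for general systems.

The wavenumber in the far field is the same in all directions, but the phase in general is not. Translating the defect by $x_0$ adds $k\,e\cdot x_0$ to $h_\infty(e)$, so this term cannot be omitted.

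Theorem \ref{t:2} shows that a defect of size $\eps$ with $F>0$ eventually imposes its frequency at every point of the plane. The process takes a time of order $q^{-2}$, and its onset is described by the same function $W$ for all systems in the class.

Some questions remain open.
\begin{enumerate}
\item Our selection theorem requires exponential decay of $g$ and of the initial perturbation. For slower decay, the reference $U_0$ would have to be replaced by a time-dependent solution.
\item We have not treated several pacemakers at distances large compared with $1/q$. We expect the fastest one to win, and a phase for each of them may be enough to prove this.
\end{enumerate}

\appendix

\section{Proofs of subsidiary results}\label{s:A}

\subsection{Proof of Lemma \ref{l:G}}

The equation for $h$ follows from $(\Delta-q^2)\Psi=-2\pi F\delta_0$. By local elliptic regularity, the part of $\mu$ within distance $3$ of $x$ contributes $O(\rho)$ to $|\nabla h|_x$ and $O(\rho\log(2+|x|))$ to $h$. So let $|x-y|\ge1$. Derivatives act on $x$, and $0\le j\le3$.

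{\em The region $q|x|\le2$.} Here $|F|\lesssim\psi(x)$ and
\[
\psi(y)/\psi(x)\lesssim\big(1+|\log(\jp y/\jp x)|\big)e^{-q|y|/2}.
\]
Put $B=(\Psi(x-y)-\psi(x))/F$. Since $|\nabla^l\Psi(z)|\lesssim|F||z|^{-l}$ for $l\ge1$,
\[
|\nabla^jB|\lesssim\begin{cases}\jp y\jp x^{-1-j},&|y|\le|x|/2,\\ |x-y|^{-j}+\jp x^{-j}\big(1+\big|\log(|x-y|/\jp x)\big|\big),&\text{otherwise}.\end{cases}
\]
The same bounds, multiplied by $\psi(y)/\psi(x)$, hold for $\nabla^j\Gamma$. Integration against $\rho$ gives at most a constant times
\[
\jp x^{-j-\alpha}+\rho(x)\int_{1\le|z|\le\jp x}|z|^{-j}dz ,
\]
as required.

{\em The region $r=q|x|\ge2$.} Put $t=q|y|$ and $s=q|x-y|$. The $x$-dependent part of $\Gamma$ is $\tilde\Gamma=K_0(s)\psi(y)/\psi(x)$, and $\rho(y)\asymp q^{2+\alpha}t^{-1-\alpha}$ for $t\ge1$. The other part, $-\psi(y)/F$, contributes $O(q^\alpha)$ to $h$ from the set $t\ge1$.

For $t\le1$ we have $|\nabla^j\Gamma|\lesssim(q/r)^j\,q\jp y\,K_0(q\jp y)$, which contributes $q^{j+\alpha}r^{-j}$. For $s\le1$ we have $|\nabla^j\tilde\Gamma|\lesssim|x-y|^{-j}$ if $j\ge1$, and $\tilde\Gamma\lesssim K_0(s)$. For $j=0,1,2,3$ this contributes $\rho(x)$ times $q^{-2}$, $q^{-1}$, $\log(1/q)$ and $1$, respectively.

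For $s,t\ge1$ put $E=s+t-r\ge0$. Consider the triangle with vertices $0,x,y$, and let $\gamma$ and $\gamma'$ be its angles at $0$ and at $x$. The law of cosines gives
\[
E\ge t(1-\cos\gamma),\qquad E\ge s(1-\cos\gamma'),\qquad1-\cos\gamma'\le Et/(rs).
\]
Use the expansion of $K_0$. In the rescaled variables, the gradient of $\log K_0(s)-\log K_0(r)$ is $O(\gamma'+t/(rs))$. Its derivatives of order $l=2,3$ are $O((t/rs)^{l/2})$. Hence
\[
|\nabla^j\tilde\Gamma|\lesssim q^j\Big(\frac r{st}\Big)^{1/2}\Big(\frac t{rs}\Big)^{j/2}e^{-E/2}.
\]
Use polar coordinates about the nearer of the points $0$ and $x$. On a circle of rescaled radius $\varsigma$, the function $e^{-E/4}$ has integral $O(\sqrt\varsigma)$, and $E\ge2\varsigma-r$. The contribution is therefore at most a constant times
\[
q^{j+\alpha}\Big(r^{-j}\int_1^rt^{j/2-1-\alpha}dt+r^{-1-\alpha}\int_1^rs^{-j/2}ds\Big).
\]
Since $0<\alpha<\frac12$, this gives the stated bounds.

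For $j=0$ the same estimates show that the set $t\ge t_1$ contributes $O(t_1^{-\alpha})$, uniformly in $x$. For bounded $y$, $\tilde\Gamma$ converges along rays, uniformly in the direction. This proves the convergence of $h(re)$.

Finally, $\Delta h+2(\psi_r/\psi)h_r=\mu$ for $|x|>1$. Differentiate this in the radial direction and use \eqref{e:out}. We obtain $q\|\partial_r^2h\|_{0,x}\lesssim\rho$. The gradient of $\partial_r^2h$ is covered by the bounds already proved. \qed

\subsection{Proof of Lemma \ref{l:W}}

The Laplace transform of $\nu$ is $1/(z\log z)$. We use Ramanujan's formula \cite[\S18.3]{Er},
\[
n(T):=e^T-\nu(T)=\int_0^\infty\frac{e^{-Tx}\,dx}{x(\pi^2+\log^2x)},\qquad T\ge0 .
\]
It shows that $0<n\le1$. It also shows that $\nu'-\nu=n-n'$ is integrable at $0$ and is $O(1+1/T)$. Put $\nu=0$ and $n=e^T$ for $T<0$.

Clearly $W\ge1$, and $W$ is caloric for $r>0$. Since $\int_0^\infty e^{-s-r^2/4s}ds/s=2K_0(r)$,
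\[
W-2\nu(T)K_0(r)=1+\int_0^\infty\big[\nu(T-s)-\nu(T)e^{-s}\big]e^{-r^2/4s}\frac{ds}s .
\]
As $r\to0$, this tends to a continuous function of $T>0$. By Frullani's integral, the Laplace transform of that function is $1/z-\log z/(z\log z)=0$. Applying $r\partial_r$ to the right-hand side gives $O(r^2|\log r|)$. So the flux $rK_0^2\partial_r(W/K_0)$ vanishes at $r=0$, and
\[
rK_0^2\,\partial_r(W/K_0)=\int_0^r\varsigma K_0(\varsigma)(W_T-W)\,d\varsigma .
\]
The bounds on $\nu'-\nu$ give $|W_T-W|\lesssim(1+1/T)\log(2+T/r^2)$. Hence, for $r\le L$,
\[
|\nabla\log(W/K_0)|\lesssim r(1+1/T)\log(2+T/r^2)/W .
\]
This proves the first estimate for $r\le L$. For $T\ge1$ we use here that $W\gtrsim e^T$ and $T/2\le R\le T$.

For $T\ge1$ and $1\le r\le R$, write $W=1+2e^TK_0-Y$, where $Y=\int_0^\infty n(T-s)e^{-r^2/4s}ds/s$. Then
\[
|Y|+|\nabla Y|\lesssim\log(2+T/r^2)\lesssim e^{(R-r)/4},\qquad e^TK_0(r)\gtrsim e^{R-r}.
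\]
With $W\ge1$, this gives $W\gtrsim e^{R-r}$ and the first estimate. The same decomposition gives the limit of $e^{-T}W$.

Finally, let $r\ge R$. For $T\ge1$ we use $\nu\le e^T$ to get $|\nabla W|\le2e^TK_1(r)\lesssim e^{R-r}$. For $T\le1$ we have $|\nabla W|\lesssim r^{-1}e^{-r^2/4T}$. Both bounds imply the second estimate. \qed

\end{document}
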